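\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\text{\rm d}x}
\numberwithin{equation}{section}

\begin{document}

\title[On the variation of heat and Poisson maximal functions]{On the variation of the heat flow and Poisson maximal functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Carneiro and Svaiter that the heat flow and Poisson maximal operators, continuous or discrete, do not increase the $L^p$-norm of the gradient when $d=1$ and $1\le p\le\infty$, or when $d>1$ and $p=2$. One argument covers all four operators. We subtract $\delta\sqrt t$ before taking the supremum over $t$, apply the derivative tests of calculus at the maximizing time, and sum by parts.
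\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background} A family $(k_t)_{t>0}$ of probability densities on $\R^d$ assigns to a function $u_0$ the maximal function
\begin{equation}\label{def_max}
u^*(x)=\sup_{t>0}\,(|u_0|*k_t)(x).
\end{equation}
Uniform densities on centered balls give the Hardy--Littlewood operator $M$. If the $k_t$ are dilates of a radially non-increasing density, then $u^*\le Mu_0$ \cite[Chapter III, Theorem 2]{S}. The maximal theorem \cite[Chapter I, Theorem 1]{S} then yields
\begin{equation}\label{HL}
u_0\in L^p(\R^d)\ \Longrightarrow\ u^*\in L^p(\R^d)\qquad(1<p\le\infty).
\end{equation}

\medskip

A single convolution with $k_t$ increases neither the variation nor the $L^p$-norm of the gradient, and one may ask how much of this survives the supremum. Kinnunen \cite{Ki} proved that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$. On the line, after work of Tanaka \cite{Ta}, Aldaz and P\'erez L\'azaro \cite{AP} showed that the uncentered operator does not increase the variation, and Liao, Madrid and Palsson \cite{LMP} recently found its best constant for the $L^p$-norm of the derivative. For the centered operator, Kurka \cite{Ku} obtained a variation bound with a large constant.

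\medskip

Carneiro and Svaiter \cite{CS} reached the constant $1$ for the Gauss and Poisson kernels and for their discrete analogues. Carneiro and Weigt \cite{CW} conjecture that the same variation bound holds for every radially decreasing kernel on $\R$, and list these two as the only kernels for which it is fully established.

\medskip

The central discovery of \cite{CS} is that $u^*$ is subharmonic on the detachment set $\{u^*>|u_0|\}$. The proof there goes through a continuity lemma, auxiliary Dirichlet problems and maximum principles. The gradient bounds are then deduced separately: by mollification for $p=2$, by Zorn's lemma for $d=1$ and in the discrete setting, and by an analysis of the component intervals of the detachment set for $p=1$. The simplest proof of the continuous results that we know of is that of Carneiro, Finder and Sousa \cite{CFS}, who treat a larger family of kernels. It retains the continuity lemma, the Dirichlet problem, the maximum principle, the mollification lemma of \cite{CS} and the decomposition into intervals. Bortz, Egert and Saari \cite{BES} extended the energy inequality to rough coefficients and nonlinear flows, using comparison principles and nonlinear potential theory.

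\subsection{Outline of the method} Our purpose is to prove all four theorems of \cite{CS} without these tools. For a regular datum $f\ge0$ we work with
$$g=\sup_{t\ge0}\big(f*k_t-\delta\sqrt t\,\big).$$
The penalty $\delta\sqrt t$ is unbounded, so the supremum is attained. Its first derivative is positive and its second is negative, so at a maximizing time $t>0$ either equation, heat or Laplace, forces the spatial Laplacian of $f*k_t$ to exceed a positive constant. This margin confines $\{g>f\}$ to a bounded set. It also lets us replace the Laplacian by a finite difference, which passes to the supremum at once. One summation by parts then handles all the finite exponents together.

\medskip

The idea of exploiting subharmonicity on the detachment set, and the smoothing of the datum by the semigroup, come from \cite{CS}. Lemma \ref{lem_sum} is a finite difference form of the convexity argument by which subsolutions minimize energy among smaller competitors; see \cite[Lemma 9]{CS} and \cite[Section 2]{BES} (we refer to the arXiv version of the latter). Touching a supremum from below and perturbing to make an inequality strict are standard devices in the theory of viscosity solutions \cite{CIL}. Our contribution is their combination with finite differences in Lemma \ref{lem_pen}. Apart from textbook real analysis, we quote only \eqref{HL}, which is needed for the assertion $u^*\in L^p$.

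\section{Main results}

\subsection{The continuous setting} The Gauss and Poisson kernels on $\R^d$ are
$$K_t(x)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{d/2}},\qquad
P_t(x)=\frac{\Gamma\big(\frac{d+1}{2}\big)}{\pi^{(d+1)/2}}\,\frac{t}{(|x|^2+t^2)^{(d+1)/2}}.$$
Each family is a convolution semigroup of probability densities whose derivatives in $x$ lie in $L^1\cap L^\infty$. Throughout, $\Delta$ acts on the space variable only. For bounded $f$ and $t>0$ we have
\begin{align}
\Delta v&=\partial_t v &&\text{if } v=f*K_t,\label{eq1}\\
\Delta v&=-\partial_t^2 v &&\text{if } v=f*P_t.\label{eq2}
\end{align}
We write $V(f)$ for the total variation of a function on $\R$, that is, the supremum of $\sum_j|f(x_{j+1})-f(x_j)|$ over finite increasing sequences.

\begin{theorem}[{\cite[Theorems 1 and 2]{CS}}]\label{thm_cont}
Define $u^*$ by \eqref{def_max}, with $k_t=K_t$ or $k_t=P_t$.
\begin{itemize}
\item[(i)] If $u_0\in W^{1,p}(\R)$ with $1<p\le\infty$, then $u^*\in W^{1,p}(\R)$ and $\|(u^*)'\|_p\le\|u_0'\|_p$.
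\smallskip
\item[(ii)] If $u_0\in W^{1,1}(\R)$, then $u^*$ is bounded and weakly differentiable, and $\|(u^*)'\|_1\le\|u_0'\|_1$.
\smallskip
\item[(iii)] If $u_0$ is a function on $\R$ with $V(u_0)<\infty$, then $V(u^*)\le V(u_0)$.
\smallskip
\item[(iv)] If $u_0\in W^{1,p}(\R^d)$ with $d>1$ and $p\in\{2,\infty\}$, then $u^*\in W^{1,p}(\R^d)$ and $\|\nabla u^*\|_p\le\|\nabla u_0\|_p$.
\end{itemize}
\end{theorem}

\subsection{The discrete setting} With $e_1,\dots,e_d$ the standard basis, put
$$D_i^hf(x)=\frac{f(x+he_i)-f(x)}{h},\qquad
\Delta_hf(x)=\sum_{i=1}^d\frac{f(x+he_i)-2f(x)+f(x-he_i)}{h^2}.$$
On $\Z^d$ we always take $h=1$, and write $\nabla=(D_1^1,\dots,D_d^1)$ and $\Delta=\Delta_1$. (The discrete Laplacian of \cite{CS} is $\Delta/2d$.) The norm $\|\nabla f\|_p$ is the $l^p$-norm of the Euclidean length $|\nabla f|$.

\subsubsection{Discrete heat kernel} Let $\mu$ be the uniform probability on the $2d$ points $\pm e_i$, and set
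$$\mc K_t=e^{-t}\sum_{j\ge0}\frac{t^j}{j!}\,\mu^{*j}\qquad(t\ge0).$$
This is a probability on $\Z^d$. For bounded $f$, the function $v=f*\mc K_t$ has initial value $f$ and satisfies $\partial_tv=\mu*v-v$, that is,
\begin{equation}\label{eq3}
\Delta v=2d\,\partial_tv.
\end{equation}

\subsubsection{Discrete Poisson kernel} Let $a(\xi)=d+1-\sum_{i}\cos2\pi\xi_i$ and $\rho=a-\sqrt{a^2-1}$. For $t=0,1,2,\dots$, the kernel $\mc P_t$ is the sequence of Fourier coefficients of $\rho^t$. Now $\rho=a(1-\sqrt{1-a^{-2}})$ is a power series in $1/a$ with nonnegative coefficients, and $1/a$ is a power series in $\sum_i\cos2\pi\xi_i$ with nonnegative coefficients. Hence $\mc P_t\ge0$, with total mass $\rho(0)^t=1$. Since $\Delta$ has Fourier multiplier $2-2a$ and $\rho^2-2a\rho+1=0$, the function $v=f*\mc P_t$ satisfies
\begin{equation}\label{eq4}
\Delta v(x,t)=2v(x,t)-v(x,t+1)-v(x,t-1)\qquad(t\ge1).
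\end{equation}

\begin{theorem}[{\cite[Theorems 3 and 4]{CS}}]\label{thm_disc}
Let $u_0$ be a bounded function on $\Z^d$, and let $u^*=\sup_{t\ge0}|u_0|*k_t$, with $k_t=\mc K_t$ or $k_t=\mc P_t$ (for the latter, $t$ is an integer). Suppose that $d=1$ and $1\le p\le\infty$, or that $d>1$ and $p=2$. If $\|\nabla u_0\|_p<\infty$, then
$$\|\nabla u^*\|_p\le\|\nabla u_0\|_p.$$
\end{theorem}

In the proofs we take $u_0\ge0$, since passing to $|u_0|$ preserves the hypotheses and does not increase the right-hand sides. The case $p=\infty$ of both theorems is immediate, because averaging translates and taking suprema increase neither the sup norm nor the Lipschitz constant. So from now on $p<\infty$. We begin with the lattice, where two lemmas give the result directly, and state the lemmas so that they also apply on $\R^d$.

\section{Proof of Theorem \ref{thm_disc} - Discrete kernels}

\subsection{Preliminaries} Let $X$ be $\Z^d$ with counting measure or $\R^d$ with Lebesgue measure. Let $k_t$ be any of the four kernels, with $k_0$ the unit mass at the origin. For each $T<\infty$,
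\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{0<t\le T}\ \int_{|x|>R}k_t(x)\,\dx=0.
\end{equation}
This holds for $K_t$ and $P_t$ by scaling, for $\mc K_t$ because the integral is at most $\sum_{j>R}T^j/j!$, and for $\mc P_t$ because only finitely many $t$ occur.

\begin{lemma}[Strict subharmonicity]\label{lem_pen}
Let $f:X\to[0,\infty)$ be bounded, with $\nabla f(x)\to0$ as $|x|\to\infty$. If $X=\R^d$, assume also that $f$ is smooth with bounded derivatives. For $\delta>0$ put $v(x,t)=(f*k_t)(x)$ and
\begin{equation}\label{def_g}
g(x)=\sup_{t\ge0}\big(v(x,t)-\delta\sqrt t\,\big).
\end{equation}
Then $f\le g\le\|f\|_\infty$, the set $A=\{g>f\}$ is bounded, and $\Delta_hg>0$ on $A$. Here $h=1$ if $X=\Z^d$, and $h>0$ is any sufficiently small number if $X=\R^d$.
\end{lemma}

\begin{proof}
The bounds on $g$ follow from $v(\cdot,0)=f$ and $v\le\|f\|_\infty$. Fix $T>(\|f\|_\infty/\delta)^2$. The expression in \eqref{def_g} is continuous in $t$ and negative for $t\ge T$. So for $x\in A$ the supremum is attained at some $t$ with $0<t<T$. Maximality in time, combined with \eqref{eq1}, \eqref{eq2}, \eqref{eq3} or \eqref{eq4}, gives at the point $(x,t)$
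\begin{align*}
\Delta v&=\partial_tv=\tfrac12\,\delta\,t^{-1/2}&&\text{for }K_t,\\
\Delta v&=-\partial_t^2v\ge\tfrac14\,\delta\,t^{-3/2}&&\text{for }P_t,\\
\Delta v&=2d\,\partial_tv=d\,\delta\,t^{-1/2}&&\text{for }\mc K_t,\\
\Delta v&\ge\delta\big(2\sqrt t-\sqrt{t+1}-\sqrt{t-1}\,\big)>0&&\text{for }\mc P_t.
\end{align*}
As $t<T$, in each case $\Delta v(x,t)\ge2c$ for a constant $c>0$ independent of $x\in A$.

On $\Z^d$ we have $\Delta_h=\Delta$. On $\R^d$ the third spatial derivatives of $v$ are bounded by those of $f$, so Taylor's formula gives $|\Delta_hv-\Delta v|\le Ch$ uniformly in space and time, and we take $h$ with $Ch\le c$. In either setting $\Delta_hv(x,t)\ge c$. Now $g\ge v(\cdot,t)-\delta\sqrt t$ everywhere, with equality at $x$, and therefore
\begin{equation}\label{key}
\Delta_hg(x)\ \ge\ \Delta_hv(x,t)\ \ge\ c.
\end{equation}

Finally, for fixed $h$ the function $\Delta_hf$ is bounded and tends to $0$ at infinity. By \eqref{tight}, $\Delta_hv(\cdot,s)=(\Delta_hf)*k_s$ tends to $0$ at infinity uniformly in $s\le T$. The second inequality in \eqref{key} thus confines $x$ to a bounded set.
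\end{proof}

We call $\Phi:\R\to[0,\infty)$ {\it admissible} if $d=1$ and $\Phi$ is convex, or if $d>1$ and $\Phi(s)=s^2$.

\begin{lemma}[Summation by parts]\label{lem_sum}
Let $f\le g$ be bounded measurable functions on $X$. Suppose that $A=\{g>f\}$ is bounded and that $\Delta_hg\ge0$ on $A$. Then, for admissible $\Phi$,
\begin{equation}\label{sum}
\sum_{i=1}^d\int_X\big[\Phi(D_i^hg)-\Phi(D_i^hf)\big]\,\dx\le0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the right derivative of $\Phi$. The function $w=g-f$ is nonnegative, bounded and zero outside $A$, so all the integrals below converge. By convexity, $\Phi(D_i^hg)-\Phi(D_i^hf)\le\phi(D_i^hg)\,D_i^hw$. Translating the variable, we see that the left side of \eqref{sum} is at most
$$\sum_{i=1}^d\int_X\phi(D_i^hg)\,D_i^hw\,\dx
=-\frac1h\int_Aw(x)\sum_{i=1}^d\Big[\phi\big(D_i^hg(x)\big)-\phi\big(D_i^hg(x-he_i)\big)\Big]\dx.$$
For $x\in A$ we know that
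$$\sum_{i=1}^d\big[D_i^hg(x)-D_i^hg(x-he_i)\big]=h\,\Delta_hg(x)\ge0.$$
This sum remains nonnegative when $\phi$ is inserted: for $d=1$ because $\phi$ is non-decreasing, and for $d>1$ because $\phi(s)=2s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_disc}} Since $\|\nabla u_0\|_p<\infty$, the gradient of $u_0$ tends to $0$ at infinity. Let $g_\delta$ be given by \eqref{def_g} with $f=u_0$. Lemmas \ref{lem_pen} and \ref{lem_sum}, with $\Phi(s)=|s|^p$, yield $\|\nabla g_\delta\|_p\le\|\nabla u_0\|_p$. As $\delta\downarrow0$ we have $g_\delta\uparrow u^*$ pointwise, and Fatou's lemma finishes the proof. \qed

\section{Proof of Theorem \ref{thm_cont} - Continuous kernels}

\subsection{Preliminaries} Set $p=1$ in parts (ii) and (iii). In part (ii) we use the absolutely continuous representative of $u_0$, for which $V(u_0)=\|u_0'\|_1$, so that (iii) applies to it as well. In all cases $u_0\in L^p$ or $u_0\in L^\infty$, and so
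$$f_\delta=u_0*k_\delta\qquad(\delta>0)$$
is smooth and bounded, with bounded derivatives. Being an average of translates of $u_0$, it satisfies
\begin{equation}\label{young}
\|\nabla f_\delta\|_p\le\|\nabla u_0\|_p\ \ \text{in (i) and (iv)},\qquad
\|f_\delta'\|_1=V(f_\delta)\le V(u_0)\ \ \text{in (ii) and (iii)}.
\end{equation}
Thus $\nabla f_\delta$ is Lipschitz and in $L^p$, hence tends to $0$ at infinity, and Lemma \ref{lem_pen} applies to $f=f_\delta$. By the semigroup property, the function \eqref{def_g} is
$$g_\delta=\sup_{t\ge0}\big(u_0*k_{t+\delta}-\delta\sqrt t\,\big).$$
For $s>\delta$ we have $u_0*k_s-\delta\sqrt s\le g_\delta\le u^*$. Consequently
\begin{equation}\label{conv}
0\le g_\delta\le u^*,\qquad g_\delta(x)\to u^*(x)\ \text{ for every }x\text{ as }\delta\to0.
\end{equation}

By Lemmas \ref{lem_pen} and \ref{lem_sum}, the pair $f_\delta,g_\delta$ satisfies \eqref{sum} for all small $h$. The function $g_\delta$ is a supremum of uniformly Lipschitz functions, so it is Lipschitz, and $D_i^hg_\delta\to\partial_ig_\delta$ boundedly almost everywhere as $h\to0$. For $h\le1$ the integrands in \eqref{sum} vanish outside a fixed bounded set. Dominated convergence therefore gives, for every admissible $\Phi$,
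\begin{equation}\label{energy}
\sum_{i=1}^d\int_{\R^d}\Phi(\partial_ig_\delta)\,\dx\le\sum_{i=1}^d\int_{\R^d}\Phi(\partial_if_\delta)\,\dx.
\end{equation}
It remains to choose $\Phi$ and let $\delta\to0$.

\subsection{Proof of parts (i) and (iv)} Take $\Phi(s)=|s|^p$. Then \eqref{young} and \eqref{energy} give $\|\nabla g_\delta\|_p\le\|\nabla u_0\|_p$. By \eqref{HL} and \eqref{conv}, $g_\delta\to u^*$ in $L^p$. Since $1<p<\infty$, a subsequence of $\nabla g_\delta$ converges weakly in $L^p$. Its limit is the weak gradient of $u^*$ and has norm at most $\|\nabla u_0\|_p$.

\subsection{Proof of part (iii)} Take $\Phi(s)=|s|$. Then \eqref{young} and \eqref{energy} give $V(g_\delta)=\|g_\delta'\|_1\le V(u_0)$. Since $u^*\le\|u_0\|_\infty<\infty$, each finite sum $\sum_j|u^*(x_{j+1})-u^*(x_j)|$ is, by \eqref{conv}, the limit of the corresponding sums for $g_\delta$. Hence $V(u^*)\le V(u_0)$.

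\subsection{Proof of part (ii)} By part (iii), $u^*$ is bounded and $V(u^*)\le\|u_0'\|_1$. It suffices to show that $u^*$ is absolutely continuous, for then it is weakly differentiable with $\|(u^*)'\|_1=V(u^*)$.

Take $\Phi(s)=\max\{|s|-\lambda,0\}$ with $\lambda>0$. Since $f_\delta'=u_0'*k_\delta$, Jensen's inequality and \eqref{energy} give $\int\Phi(g_\delta')\le\int\Phi(u_0')$. Let $(\alpha_j,\beta_j)$ be finitely many disjoint intervals of total length $\ell$. Using \eqref{conv} and $|s|\le\lambda+\Phi(s)$, we obtain
$$\sum_j|u^*(\beta_j)-u^*(\alpha_j)|=\lim_{\delta\to0}\sum_j\bigg|\int_{\alpha_j}^{\beta_j}g_\delta'\,\dx\bigg|
\le\lambda\ell+\int_{\{|u_0'|>\lambda\}}|u_0'|\,\dx.$$
The right side is as small as we please if we choose first $\lambda$ large and then $\ell$ small. So $u^*$ is absolutely continuous, and Theorem \ref{thm_cont} is proved. \qed

\begin{thebibliography}{99}

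\bibitem{AP} J. M. Aldaz and J. P\'erez L\'azaro,
Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities,
Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem{BES} S. Bortz, M. Egert and O. Saari,
Sobolev contractivity of gradient flow maximal functions,
Adv. Calc. Var., doi:10.1515/acv-2023-0026; arXiv:1910.13150.

\bibitem{CFS} E. Carneiro, R. Finder and M. Sousa,
On the variation of maximal operators of convolution type II,
Rev. Mat. Iberoam. 34 (2018), 739--766; arXiv:1512.02715.

\bibitem{CS} E. Carneiro and B. F. Svaiter,
On the variation of maximal operators of convolution type,
J. Funct. Anal. 265 (2013), 837--865; arXiv:1309.1529.

\bibitem{CW} E. Carneiro and J. Weigt,
On the variation and asymptotics of maximal functions,
preprint (2026), arXiv:2610.18544.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions,
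User's guide to viscosity solutions of second order partial differential equations,
Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Ki} J. Kinnunen,
The Hardy--Littlewood maximal function of a Sobolev function,
Israel J. Math. 100 (1997), 117--124.

\bibitem{Ku} O. Kurka,
On the variation of the Hardy--Littlewood maximal function,
Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

\bibitem{LMP} S.-Y. Liao, J. Madrid and E. A. Palsson,
Sharp derivative inequalities for uncentered maximal functions,
preprint (2026), arXiv:2610.39178.

\bibitem{S} E. M. Stein,
{\it Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Ta} H. Tanaka,
A remark on the derivative of the one-dimensional Hardy--Littlewood maximal function,
Bull. Austral. Math. Soc. 65 (2002), 253--258.

\end{thebibliography}

\end{document}
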